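\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\step}[1]{\par\medskip{\it #1}}

\begin{document}

\begin{titlepage}
\begin{center}
{\large\bf CONDUCTANCE STATISTICS OF FINITE HOPPING WIRES:\par
THE EXACT LIMIT LAW OF TRUNCATED QUANTUM FLUCTUATIONS.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip .4in
\begin{center}{\bf Abstract}\end{center}
We solve the one dimensional variable range hopping network in the weakest
link regime, with a Gaussian quantum term on every link. We prove that the
logarithms of the resistances of one sample, measured at several gate
voltages, temperatures and magnetic fields, converge jointly to an explicit
law. No conducting path is assumed. The width of the distribution is purely
geometrical, even when the quantum fluctuations of a single link are much
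larger. In units of this width, a perturbation that changes one link by a
centred amount $X$ changes the wire by an amount $D$ with
$\E|D|=2\ln(2-e^{-\E|X|/2})$.
\end{titlepage}

The resistance $\R$ of a narrow insulating wire changes reproducibly, and by
orders of magnitude, when its gate voltage is swept \cite{IBM,LMS,Hughes}.
Lee \cite{Lee} traced this to geometry. The current must cross a few
`breaks', empty regions of the position-energy plane, and the worst break
changes with the Fermi level. Raikh and Ruzin \cite{RR} found the optimal
shape of a break and, treating breaks as independent resistors in series,
obtained a Gumbel law for $\ln\R$. Ruzin \cite{Ruzin} noticed that
fluctuations of the shape give a large correction, which Rodin and Fogler
\cite{RF} later fitted to simulations. Interference within a hop is absent
from these calculations. Ladieu and Bouchaud \cite{LB} argued that its effect
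is `truncated': if the dominant hop becomes much better or much worse, another
hop takes over. Their argument gives an order of magnitude, and it relies on a
path built by local optimisation. On the mathematical side, there are
Arrhenius bounds for the infinite wire \cite{CF} and scaling limits at fixed
temperature \cite{CFJ}. To our knowledge, the law that results from
geometrical and quantum fluctuations together has not been computed.

This letter has two purposes. The first is to prove a limit theorem for the
Kirchhoff resistance of the full network, jointly for any finite number of
measurements on one sample, and with the quantum term included. The second is
to read off the response of a given sample to temperature, gate voltage and
magnetic field. Truncation then becomes an exact formula, eq.~(\ref{trunc}),
valid throughout the crossover from free to truncated fluctuations.

We use the network of \cite{AHL,LB}. The localized states form a Poisson
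process of density $\rho$ in the strip $[0,L]\times\mathbb R$. Two more sites,
at $(0,0)$ and $(L,0)$, are the contacts. Let $\xi$ be the decay length of the
hopping rate, $T$ a reference temperature and $n_0=(\rho kT\xi)^{-1/2}$. We
measure positions $x$ in units of $n_0\xi$ and energies $E$ in units of
$n_0kT$, so that the density is $1$, and we put
\begin{equation}
\ell=\frac{L}{n_0\xi},\qquad Y=\sqrt{\ln\ell},\qquad \delta=\frac{n_0}{2Y}.
\end{equation}
The sample is measured in $m$ settings. In setting $j$ the Fermi level is
$v_j\delta\,kT$ and the inverse temperature is $(1+\tau_j/2Y^2)/kT$. Any two
sites $a,b$ are joined by a resistance $\exp(n_0u^j_{ab})$, where
\begin{equation}\label{model}
u^j_{ab}=|x_a-x_b|+\Big(1+\frac{\tau_j}{2Y^2}\Big)\,
\varepsilon\Big(E_a-\frac{v_j}{2Y},E_b-\frac{v_j}{2Y}\Big)
+\Big(\frac{|x_a-x_b|}{Y}\Big)^{\omega}g^j_{ab}
\end{equation}
and $\varepsilon(E,E')=(|E|+|E'|+|E-E'|)/2$. The last term models
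interference, with $0<\omega\le1/2$. The vectors $(g^1_{ab},\dots,g^m_{ab})$
are centred Gaussian, independent and identically distributed over the links.
Their dependence on $j$ describes, for instance, a change of magnetic field.
Let $w\ge0$ be the largest standard deviation of a component. Then $w_q=n_0w$
is the quantum fluctuation of the log-resistance of a hop of length $Y$. We
call $\R_j$ the effective resistance between the contacts.

We keep $m,\omega,v_j,\tau_j$ fixed and take any limit in which
\begin{equation}\label{hyp}
Y\to\infty,\qquad \frac{n_0}{Y\ln Y}\to\infty,\qquad w\sqrt{\ln Y}\to0,
\end{equation}
and the vector $\big(2Y(g^j-g^1)\big)_j$ converges in law to a centred Gaussian
vector $(\zeta_j)$. The second condition places the wire in the weakest link
regime. It implies the third for the amplitudes $w_q\propto(n_0Y)^\omega$
considered in \cite{LB}. The ratio $w_q/\delta$ may tend to infinity.

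Let $\sigma=\pm1$ be a fair sign and $\theta$ be uniform on $[0,1]$,
independent of each other and of $\zeta$. For a nonempty set $A$ of settings,
define
\begin{equation}\label{Lambda}
X_j=-\sigma v_j+\theta\tau_j+(1-\theta)^\omega\zeta_j,\qquad
\Lambda_A(z)=\E\max_{j\in A}\,(z_j-X_j).
\end{equation}
{\it Our central result is that there is a deterministic $n_*$ such that
$\big((\ln\R_j-n_*)/\delta\big)_j$ converges in law to a vector $(Z_j)$ with}
\begin{equation}\label{main}
\Prob(Z_j\le z_j\ \text{for all }j)=e^{-V(z)},\qquad
V(z)=\sum_{A\neq\emptyset}(-1)^{|A|+1}e^{-\Lambda_A(z)} .
\end{equation}
{\it Moreover, with an absolute constant $\kappa\in(0,1/2]$ defined in
eq.~(\ref{kappa}),}
\begin{equation}\label{centre}
n_*=n_0\Big(1+\sqrt{1+\ln(2\kappa^2\ell)}\Big)
+O\Big(\frac{w_q^2\ln Y}{n_0}\Big)+o(\delta).
\end{equation}

The proof has seven steps. The first four treat half a break, on one side of
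the Fermi level, whose outline turns out to be a solvable Markov process. The
last three join the halves, count the breaks and return to Kirchhoff's laws.
Below, $C$ and $c$ are positive constants independent of $Y$ and $n_0$, and
$Y$ is large.

Put $d_{ab}=|x_a-x_b|+\varepsilon(E_a,E_b)$ and $d'_{ab}=\max(d_{ab},3Y)$.
Call a link {\it wild} if $\max_j|g^j_{ab}|>10w\sqrt{\ln d'_{ab}}$. This has
probability at most $2m(d'_{ab})^{-50}$. Until step vii), each $g_{ab}$ is
conditioned not to be wild, and the sites fill the whole plane. With
$\eta=100w\sqrt{\ln Y}+Y^{-1}\ln Y$, which tends to $0$, we then have
\begin{equation}\label{tame}
|u^j_{ab}-d_{ab}|\le\eta/4\ \text{ if } d_{ab}\le3Y,\qquad
u^j_{ab}\ge d_{ab}/2\ \text{ otherwise.}
\end{equation}
We add a reference setting $j=0$, with $v_0=\tau_0=0$ and $g^0=g^1$. Fix
$y\in[0.9Y,1.1Y]$ and levels $u_j$ within $\eta/4$ of $y+\eta/2$. Let $G_j$ be
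the graph of the {\it open} links, those with $u^j_{ab}\le u_j$, and let
$G_A=\bigcup_{j\in A}G_j$. In all these graphs a link is open if
$d_{ab}\le y$ and closed if $d_{ab}>y+\eta$. We also set
\[
t_0=y/10,\qquad H=\eta^{-1/2},\qquad t_1=y-H ,
\]
so that $H\to\infty$, $H\eta\to0$ and $H\le\sqrt Y$. Steps i) to v) are
uniform in $y$ and in the levels.

\step{i) Gaps.} Consider only the sites with $E>0$, for which
$d_{ab}=|x_a-x_b|+\max(E_a,E_b)$. Reveal them in order of increasing height
$E$, which we call time. At time $t\le y$ the revealed sites cut the $x$ axis
into intervals. The {\it slack} of an interval with edges $l<r$ is
$S=r-l-(y-t)$. The interval is a {\it gap} if its slack is positive, and so was
that of its ancestors at all earlier times. Slack grows at unit speed. New
sites fall into a gap at rate $y-t+S$. A site falling at distance $\lambda<S$
from one edge forms, with the other edge, a gap of slack $S-\lambda$.

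We follow one line of descent, by the change of measure familiar from
branching processes \cite{LPP}. Let $\langle\cdot\rangle$ be the average over
the following Markov process. The slack grows at unit speed, and each of the
two edges jumps inwards, taking the slack from $S$ to $S'\in(0,S)$, at rate
$\frac{1+S'}{1+S}\,dS'$. Outside the region swept by the gap, the sites are
Poisson. Write $\phi(s)=1/(1+s)$. For a gap of slack $s$ at time $t$, and any
functional $\Phi\ge0$ of a descendant gap at time $t'$, its history and the
other sites,
\begin{equation}\label{many}
\E\sum_{\rm descendants}\Phi=(1+s)\,
e^{-\int_t^{t'}(y-t''-1)\,dt''}\,\big\langle\Phi\,\phi(S_{t'})\big\rangle .
\end{equation}
Indeed, by the Mecke formula for Poisson processes \cite{LP}, histories with
prescribed jumps $S_i\to S_i'$ have density $\exp[-\int(y-t''+S)]$, the
probability that the swept region is empty, and the sites outside it remain
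Poisson. The Markov process has total jump rate $S+1-\phi(S)$. It therefore
gives the same history the density
\[
e^{-\int(S+1-\phi(S))}\prod_i\frac{1+S_i'}{1+S_i}
=e^{-\int(S+1)}\,\frac{1+S_{t'}}{1+s}.
\]
The ratio of the two densities gives eq.~(\ref{many}).

The generator $\mathcal G$ of $S$ satisfies, by direct integration,
\[
\mathcal G\phi=1-2\phi,\qquad
\mathcal G(1+s)^3\le4(1+s)^2-\tfrac35(1+s)^4 .
\]
By Jensen's inequality, $f(t)=\langle(1+S_t)^3\rangle$ obeys
$f'\le4f^{2/3}-\frac35f^{4/3}$. Hence, whatever the slack at time $0$,
\begin{equation}\label{mom}
\langle2\phi(S_t)\rangle=1+O(e^{-2t}),\qquad
\langle(1+S_t)^3\rangle\le C\quad(t\ge1).
\end{equation}

Call {\it follower} a revealed site lying outside the gap within distance
$\eta$ of an edge. Let the state $\Sigma_t$ consist of $S_t$, the positions of
the followers relative to the edges, and the values of $\min(E,1)$ for the
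edges and followers. It is a Markov process. Followers are created at rate at
most $4\eta$: at rate $2\eta$ by arrivals behind the edges, and at rate at
most $2\eta$ by jumps shorter than $\eta$.

This process has a {\it renewal property}. There is $\gamma>0$, independent of
$\eta$, such that from any state the law after a time $6$ dominates $\gamma$
times a fixed law. Under that law $S$ is uniform on $(\frac12,1)$, there is no
follower, and both edges are higher than $1$. To see this, note that after one
unit of time $S\le C$ with probability at least $\frac12$, by eq.~(\ref{mom}).
Ask for no jump in the next four units. In the first half of the last unit,
ask for a single jump, of the left edge, of size between $1$ and $2$. In the
second half, ask for a single jump, of the right edge, to a slack in $(0,1)$.
Ask also that no follower arrive during the last unit. The total rates
involved are bounded above and the densities of the two jumps are bounded
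below, which proves the claim. On this event both edges advance by at least
$1$. In particular, the law of $S_t$ converges in total variation to a
stationary law $\pi$, uniformly in the initial slack.

\step{ii) The tip and the base of a gap.} Let $p_h(s)$ be the probability that
a gap of slack $s$ at time $y-h$ has a descendant gap at time $y$. It does not
depend on $y$. By eq.~(\ref{many}),
$F_h(s)=e^{h^2/2-h}p_h(s)/(1+s)\le\langle\phi(S_h)\rangle\le1$, where the
Markov process starts from $s$. We claim that, uniformly for bounded $s$,
\begin{equation}\label{kappa}
F_h(s)\longrightarrow\kappa\in(0,\tfrac12]\qquad(h\to\infty).
\end{equation}
Call a jump a {\it branching} if its size $\lambda$ exceeds the remaining time
$h'$, so that the piece cut off is also a gap. Counting only the leftmost
descendant in eq.~(\ref{many}) gives
\[
F_h(s)=\Big\langle\phi(S_h)\prod_{\text{left branchings}}
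\big(1-p_{h'}(\lambda-h')\big)\Big\rangle .
\]
The branching rate is at most $2S\,1_{S>h'}\le2S^3/h'^2$. For bounded $s$, a
branching with $h'\ge h_0$ thus has probability at most $C/h_0$. Therefore
\[
F_h(s)=\langle F_{h_0}(S_{h-h_0})\rangle+O(1/h_0)=\pi(F_{h_0})+O(1/h_0)+o(1).
\]
As $h_0$ is arbitrary, the limit exists and does not depend on $s$. It is at
most $\frac12$ by eq.~(\ref{mom}). For large fixed $h_0$, with probability at
least $\frac12$ there is no such branching and $S_{h-h_0}\le h_0$. Since
$p_{h_0}(s')\ge e^{-h_0(h_0+s')}$, the limit is positive.

Links across the Fermi level will be controlled by the {\it base} of a gap.
With $l_t,r_t$ the edges of its ancestors and $\bar r_t=r_t-y$, this is the
interval
\begin{equation}
K_t=(\alpha_t,\beta_t),\qquad \alpha_t=\max_{t'\le t}(l_{t'}-t'),\qquad
\beta_t=\min_{t'\le t}(\bar r_{t'}+t').
\end{equation}
It is nonempty because $S_t=\bar r_t-l_t+t>0$ at all times and the edges move
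inwards. It shrinks with $t$, and $|K_1|\le S_1+1$. Say that the gap is
{\it settled} at time $t$ if $\bar r_t\le\alpha_t$ and $l_t\ge\beta_t$. From
then on it stays settled and $K$ is constant, since
$l_{t'}-t'<\bar r_{t'}\le\bar r_t$ for $t'>t$, and symmetrically. The gap is
settled once both edges have advanced by $S_1$ after time $1$. By renewal, the
settling time is tight, uniformly in the initial slack $s$.

The mean length of the base can be computed exactly. For $x\in K_0$ put
$S^x=S-(x-l)^+-(\bar r-x)^+$. Then $x\in K_t$ exactly when $S^x>0$ throughout
$(0,t]$. The process $M_t=1_{x\in K_t}(1+S_t^x)/(1+S_t)$ is a martingale,
because its drift, gain and loss terms add up to
\[
\frac{S-S^x}{(1+S)^2}+\frac{S(1+S^x)+S^x}{1+S}
-\big(S+1-\phi(S)\big)\frac{1+S^x}{1+S}=0 .
\]
It is bounded by $1$, starts at $1/(1+s)$, and equals $1_{x\in K_\infty}$ after
settling. Integrating over $K_0$, whose length is $s$, gives
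\begin{equation}\label{base}
\langle|K_\infty|\rangle=\frac{s}{1+s}.
\end{equation}

\step{iii) Links across a gap.} A link between revealed sites on opposite
sides of the gap has an {\it excess} $q=d_{ab}-y$. The excess equals the slack
just after the higher end appears, plus the distances of the two ends behind
the edges at that time. The link can be open only if $q\le\eta$, and then its
ends are edges or followers. Choose one of our graphs, and kill the process
when an open link appears across the gap before time $t_1$. This requires a
jump to a slack below $\eta$ or an arrival behind an edge, so the killing rate
is at most $4\eta$.

Let $W_t(\Sigma)$ be the probability of surviving until $t_1$ from the state
$\Sigma$ at time $t$. Start at time $0$ without followers. Let $\mu_t$ be the
law of $\Sigma_t$ given survival until $t$, $\mu^{\rm free}_t$ its law without
killing, and $N$ the number of followers. Then
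\begin{equation}\label{mix}
\frac{W_t(\Sigma)}{W_t(\Sigma')}=1+O(\eta),\qquad
\|\mu_t-\mu^{\rm free}_t\|_{TV}\le C\eta,\qquad \mu_t(N)\le C\eta ,
\end{equation}
uniformly in $t$, in the states and in the initial slack. Indeed, a period of
length $6$ kills with probability at most $24\eta$. Writing
${\rm osc}=\sup-\inf$, renewal gives
\begin{align*}
{\rm osc}\,W_t&\le(1-\gamma)\,{\rm osc}\,W_{t+6}+24\eta\sup W_{t+6},\\
\inf W_t&\ge(1-24\eta)\inf W_{t+6},\\
\|\mu_{t+6}-\mu^{\rm free}_{t+6}\|_{TV}
&\le(1-\gamma)\|\mu_t-\mu^{\rm free}_t\|_{TV}+C\eta,\\
(1-24\eta)\,\mu_{t+6}(N)&\le(1-\gamma)\mu_t(N)+24\eta .
\end{align*}
For small $\eta$ these are contractions, the first two acting on
${\rm osc}\,W/\inf W$. Iterating them from the last or the first period proves
eq.~(\ref{mix}). Applying eq.~(\ref{mom}) to the last unit of time also gives
$\mu_t(S^3)\le C$ for $t\ge1$.

Let $W$ be the survival probability from slack $1$ at time $0$. Thus
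$e^{-4\eta y}\le W\le1$. Let $\chi_t(q,e)$ be the probability that a link of
excess $q$, with ends at heights $e<t$, is open. It depends on $e$ only through
$\min(e,1)$. Suppose that two graphs satisfy
$\int_0^\eta|\chi'_t-\chi_t|\,dq\le\Delta$ for all $t\le t_1$ and all $e$.
Their survival probabilities are then related by
\begin{equation}\label{comp}
\ln\frac{W'}{W}=-\int_1^{t_1}\!dt\int_0^\eta\!dq\,(\chi'_t-\chi_t)(q,1)
+O\big(\Delta(1+\eta y)\big).
\end{equation}
To prove this, interpolate linearly between $\chi$ and $\chi'$ and
differentiate $W=\langle\prod_{\rm links}(1-\chi)\rangle$. Minus the
logarithmic derivative is an integral over $t$ and $\mu_t(d\Sigma)$, followed
by a sum over the arrivals $\Sigma\to\Sigma'$, with their rates, and over the
links they create. Each link contributes $\chi'-\chi$, times the factors
$1-\chi$ of the other links of the new site, times
$W_t(\Sigma')/\mu_t(W_t)=1+O(\eta)$. Any state contributes at most
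$C\Delta(1+N)$.

Call a state clean if $N=0$, $S>\eta$ and both edges are higher than $1$. From
a clean state the only relevant arrivals are jumps to a slack $q\le\eta$. They
have rate $2\phi(S)(1+q)\,dq$ and create one relevant link, of excess $q$. So a
clean state contributes $2\phi(S)\int(\chi'_t-\chi_t)(q,1)\,dq+O(\eta\Delta)$.
Without killing, an edge is lower than $1$ with probability at most
$Ce^{-ct}$, by renewal. For $t\ge1$, the event $S_t\le\eta$ requires a jump
below $\eta$ during $[t-\eta,t]$, and has probability at most $2\eta^2$. By
eq.~(\ref{mix}), the states that are not clean therefore contribute
$O(\Delta(\eta+e^{-ct}))$. Finally $\mu_t(2\phi)=1+O(\eta+e^{-2t})$.
Integration over $t$ and over the interpolation gives eq.~(\ref{comp}).

\step{iv) Half breaks.} A {\it half break} is a gap at time $t_1$ that has a
descendant at time $y$. It {\it blocks} $j$ if it has not been killed in
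$G_j$. It blocks all $j\in A$ exactly when it has not been killed in $G_A$. Its
base is $K=(\alpha,\beta)=K_{t_0}$. We call a gap at time $t_0$ a {\it low
gap}. A half break is {\it regular} if:

a) its low ancestor is settled and has length at most $y$;

b) it has no branching between $t_0$ and $t_1$;

c) its slack exceeds $\eta$, and it has a descendant at time $y+\eta$ when $y$
is replaced by $y+\eta$ from time $t_1$ on.

\noindent
The same definitions apply below the Fermi level, with $|E|$ as time, and we
label the two sides by $\pm$. We claim that the half breaks blocking all
$j\in A$ have, per unit length, the density
\begin{equation}\label{half}
\nu_A^\pm=(\kappa+o(1))\,e^{-y^2/2+y}\,W_A^\pm .
\end{equation}
We also claim that a fraction $1-o(1)$ of them are regular, and that among them
$|K|$ has mean $1+o(1)$ and bounded third moment.

Place two auxiliary sites at height $0$ and distance $y+s$, apply
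eq.~(\ref{many}), divide by $s$, and let $s\to\infty$ at fixed $y$. The
auxiliary sites affect only those half breaks whose ancestor at time $1$ comes
within $2y$ of them, and the mean number of these stays bounded. The density,
weighted by any of the quantities above, is thus $e^{-y^2/2+y}$ times the limit
of an average with weight $1_{\rm survival}F_H(S_{t_1})$. Given survival,
$S_{t_1}$ is tight, so the bounded factor $F_H$ tends to $\kappa$ in
probability. Together with eq.~(\ref{mix}), this proves eq.~(\ref{half}). It
also reduces the other claims to the process conditioned on survival.

On a fixed time interval $[0,t]$, the conditioned process has density at most
$1+O(\eta(1+t))$ with respect to the free one, by eq.~(\ref{mix}). So it
settles before $t_0$ with probability $1-o(1)$. The bound $|K|\le S_1+1$ and
eq.~(\ref{base}) then give the claims on $|K|$. Its laws at fixed times are the
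$\mu_t$ up to factors $1+O(\eta)$, and its jump rates are at most $1+O(\eta)$
times the free ones. Since $\mu_t(S^3)\le C$, condition a) fails with
probability $o(1)$ and b) with probability $O(1/H)$. Last,
$\mu_{t_1}(S\le\eta)=O(\eta)$, and for bounded $S>\eta$ condition c) has
conditional probability $p_{H+\eta}(S-\eta)/p_H(S)$. This tends to $1$ by
eq.~(\ref{kappa}), because $H\eta\to0$.

\step{v) Joining the two halves.} A {\it break} for $j$ is a pair of half
breaks, one on each side, that both block $j$ and whose bases intersect. We
locate it at $\alpha^+$. It is {\it regular} if both halves are regular and
$\alpha^\pm+\eta<\beta^\mp$. The two sides are independent and translation
invariant, and two bases intersect for a set of displacements of measure
$|K^+|+|K^-|$. So the pairs that are breaks for all $j\in A$ have density
\begin{equation}\label{dens}
\nu_A=(2\kappa^2+o(1))\,e^{-y^2+2y}\,W_A^+W_A^- ,
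\end{equation}
and a fraction $1-o(1)$ of them are regular.

{\it A regular break for $j$ disconnects $G_j$.} On each side choose a point
$x^\pm$ in the descendant provided by c). Call the sites on that side left or
right according to their position relative to $x^\pm$. By a), both points lie
within $2y$ of $\alpha^+$. Sites with $|E|>y+\eta$ have no open link. A link
from left to right within one side is closed: by blocking if its higher end
appears before $t_1$, and by c) otherwise. Since the low ancestors are settled,
left sites with $|E|\le y+\eta$ satisfy $x-|E|\le\alpha^\pm$, and right ones
satisfy $x+|E|\ge y+\beta^\pm$. A link from left to right across the Fermi
level thus has $d_{ab}\ge y+\beta^\mp-\alpha^\pm>y+\eta$, and is closed too.

For the converse, cut the axis into blocks of length $Y^2$, and call four
consecutive blocks a {\it window}. A window is {\it exceptional} if the low
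gaps meeting it, on both sides, have total length above $30y$. It is also
exceptional if it meets three low gaps, of which an upper one and a lower one
contain half breaks. We have
\begin{equation}\label{exc}
\Prob(\text{a given window is exceptional})\le e^{-1.05y^2}.
\end{equation}
Indeed, low gaps are longer than $0.9y$ and empty up to height $0.1y$. In the
first case at most $34$ of them already have total length $30y$. Rounding their
ends to integers, a union bound gives $e^{-3y^2+O(y)}$. Otherwise, three low
gaps cost $e^{-0.27y^2+O(y)}$ in the same way. Each of the two half breaks then
costs $e^{-(0.9y)^2/2+O(y)}$, since $F_h\le1$, and $0.27+0.81>1.05$.

An {\it anchor} is a site with $0<E<Y/20$ that has, within distance $Y/4$ both
to its left and to its right, sites with $|E|<Y/20$ of both signs. Its position
lies in no closed low gap. A block has no anchor with probability at most
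$e^{-cY^3}$.

{\it If a window is not exceptional and contains no break for $j$, any two
anchors in its two middle blocks are joined in $G_j$ inside the window.} To see
this, run the subdivision on one side. Freeze an interval as soon as it is not
a gap or, up to time $t_1$, as soon as an open link appears across it. A frozen
interval has length at most $y+\eta$, and its edges are joined. In the first
case they are linked directly. In the second, the ends of the open link are
edges or followers, and a follower is linked to its edge because
$\eta+t_1<y$. At time $t_0$ the axis is thus tiled by frozen intervals and
unfrozen low gaps, all with edges of height at most $t_0$. An unfrozen low gap
containing no half break that blocks $j$ is completely frozen by time $y$. So
the edges of a tile are joined unless the tile contains such a half break.

At a point lying in no closed low gap, the upper and lower tiles are both
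frozen. They overlap, so they have edges within $(y+\eta)/2$ of each other.
These edges are linked, since $(y+\eta)/2+2t_0<y$. For the same reason an
anchor is linked to the tiles at its position. It remains to cross each
connected component of the union of the closed low gaps between the anchors.

If on one side the component contains no half break blocking $j$, we follow the
tiles of that side. Otherwise, as the window is not exceptional, the component
consists of two intersecting low gaps $[l^\pm,r^\pm]$, and no other low gap
meets the window. There is no break, so their bases are disjoint, say
$\alpha^+\ge\beta^-$. Let $a$ be the upper left edge that attains $\alpha^+$
and $b$ the lower right edge that attains $\beta^-$. Then
$x_a\le l^+\le r^-\le x_b$, so $d_{ab}=y+\beta^--\alpha^+\le y$ and this link
is open. The sites $a$ and $b$ are edges of tiles, and lie within $t_0$ of
$l^+$ and $r^-$. Frozen tiles join them to $l^+$ and $r^-$, and the component
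is crossed.

\step{vi) Counting the breaks.} Take $u_0=y+\eta/2$. By continuity in $y$ and
the bounds $e^{-4\eta y}\le W_0^\pm\le1$, we can choose $y$ so that
\begin{equation}\label{choice}
2\kappa^2\ell\,e^{-y^2+2y}\,W_0^+W_0^-=1 ,
\end{equation}
and then $y/Y\to1$. We define $n_*=n_0u_0$ and take $u_j=u_0+z_j/2Y$.

Consider a link on the side $\sigma$ whose higher end has height
$t=\theta y\le t_1$. By eq.~(\ref{model}), $u^j$ increases with the excess
$q\in[0,\eta]$, with slope $1+O(\eta)$. So the link is open in $G_j$ exactly
when $q$ is below a threshold $q_j\in[0,\eta]$. Put $\zeta'_j=2Y(g^j-g^1)$. If
the lower end is higher than $1$, then uniformly in $t$,
\[
2Y(q_j-q_0)=z_j+\sigma v_j-\theta\tau_j-(1-\theta)^\omega\zeta'_j
+o(1+|\zeta'_j|).
\]
For any lower end the left side is $O(1+|\zeta_j'|)$. The threshold in $G_A$ is
$\max_{j\in A}q_j$, and $\int\chi\,dq$ is the mean threshold. The $\zeta'_j$
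converge jointly in law to the $\zeta_j$ and have bounded variance. Hence
eq.~(\ref{comp}) applies with $\Delta=O(1/Y)$, its error term tends to $0$, and
\[
\ln\frac{W_A^\sigma}{W_0^\sigma}\to-\frac12\int_0^1d\theta\;
\E\max_{j\in A}\big(z_j+\sigma v_j-\theta\tau_j-(1-\theta)^\omega\zeta_j\big).
\]
By eqs.~(\ref{dens}) and (\ref{choice}), $\ell\nu_A\to e^{-\Lambda_A(z)}$. By
inclusion and exclusion, the mean number of pairs in $[0,\ell]$ that are breaks
for at least one $j\ge1$ tends to $V(z)$. With probability tending to $1$, all
of them are regular and no window is exceptional.

Let $I_i$ indicate that block $i$ contains a regular break. It depends only on
the sites and links within $5y$ of the block. The Chen--Stein bound \cite{AGG}
for such indicators reads
\[
\Big|\Prob\Big(\sum_i I_i=0\Big)-e^{-\sum_i\E I_i}\Big|\le
\sum_{|i-i'|\le1}\E I_i\,\E I_{i'}+\sum_{|i-i'|=1}\E I_iI_{i'} .
\]
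By b), distinct regular half breaks have distinct low ancestors. A block
therefore holds at most $Y^C$ regular breaks, and two of them in equal or
adjacent blocks make a window exceptional. By eq.~(\ref{exc}), the right side
tends to $0$ and $\sum_i\E I_i\to V(z)$. Thus
\begin{equation}\label{void}
\Prob(\text{no break in }[0,\ell]\text{ for any }j\ge1)\to e^{-V(z)} .
\end{equation}

To locate $n_*$, compare $G_0$ with the graph $\{d_{ab}\le y\}$, for which
$\chi=0$ and $W=1$. Here $\Delta\le\eta$. As the law of $g^1$ is symmetric,
$\E q_0=\eta/2+O(\eta^2)$. So eq.~(\ref{comp}) gives
$\ln W_0^\pm=-\eta y/2+O(\eta^2Y)+o(1)$, and eq.~(\ref{choice}) becomes
\[
u_0^2-2u_0=\ln(2\kappa^2\ell)+O(\eta^2Y)+o(1).
\]
Solving for $u_0$ gives eq.~(\ref{centre}).

\step{vii) The end to end resistance.} We regard the wire as part of the
infinite system. With probability tending to $1$, the following statements all
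hold. Each unit square of the wire at integer height $E$ contains at most
$Y^2+|E|$ sites. Each block contains an anchor, and we select one. There is no
break within $10Y^2$ of the ends. Each unit interval within that distance
contains a site with $0<E<Y/20$, so that links with $u^j\le Y/5$ join the
contacts to the nearby anchors. We work on this event.

Suppose there is a regular break for some $j$, and take the first one. Every
link from its left to its right has $u^j_{ab}>u_j$. For $d\ge3Y$, at most
$Cd^8$ of these links have $d_{ab}\le d$. By eq.~(\ref{tame}), their total
conductance is at most $CY^8e^{-n_0u_j}$, and so
\begin{equation}\label{low}
\ln\R_j\ge n_0u_j-C\ln Y .
\end{equation}
The Gaussian model is recovered by declaring each link wild, independently and
with the correct probability, and resampling $g$ on the wild links. One of the
links just counted is wild with probability at most
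$C\sum_{d\ge3Y}d^{\,8-50}\to0$. So eq.~(\ref{low}) holds in the Gaussian model
as well.

Suppose next that there is no break for $j$ and no exceptional window. Let
$U_i$ be the lowest level at which the two selected anchors in the middle of
window $i$ are joined inside it, in setting $j$. Then all $U_i\le u_j$. Keeping
a single path can only increase the resistance, so
$\R_j\le Y^C(e^{n_0Y/5}+\sum_ie^{n_0U_i})$. To bound the sum we use
\begin{equation}\label{tail}
\E\,\#\{i:U_i>u_j-t\}\le Y^Ce^{CYt},\qquad 0\le t\le Y/20 .
\end{equation}
This follows from step v), applied at the level $u_j-t$, and from
eqs.~(\ref{dens})--(\ref{choice}). For $t\le\eta/5$ we keep $y$ and use
eq.~(\ref{comp}) with $\Delta=O(t+1/Y)$. For $t>\eta/5$ we replace $y$ by $y-t$
and use $W\le1\le W_0^\pm e^{20ty}$. Slicing the levels in steps of $1/Y$, and
using $n_0/Y\to\infty$, we get
\[
\E\sum_ie^{n_0(U_i-u_j)}1_{U_i\le u_j}\le
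\ell e^{-n_0Y/21}+Y^C\sum_{p\ge0}e^{-(n_0/Y-C)p}\le Y^{C'} .
\]
By Markov's inequality, outside an event of vanishing probability,
\begin{equation}\label{up}
\ln\R_j\le n_0u_j+C\ln Y .
\end{equation}

Here too we must restore the wild links. Only links with $d_{ab}\le3Y$ were
used, and a site has at most $CY^4$ of them. Attach an independent coin to each
end of each such link, with a bias chosen so that the link is wild when both
coins show heads. Heads has probability $O(Y^{-25})$. Delete every site that
has a head. Delete further sites at random, so that each site is deleted
independently with probability exactly $Y^{-3}$. The contacts survive with
probability tending to $1$. The other survivors form a Poisson process of
density $1-Y^{-3}$, with no wild link of this range between them. Contracting
both axes by the factor $(1-Y^{-3})^{1/2}$ restores unit density. It multiplies
the length by $1-o(1)$ and changes the relevant $u^j_{ab}$ by $O(Y^{-2})$. So
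eqs.~(\ref{void}) and (\ref{up}) apply to this subnetwork, with an extra error
$O(n_0/Y^2)=o(\delta)$ in eq.~(\ref{up}). Its resistance bounds $\R_j$ from
above.

Now $n_0u_j=n_*+z_j\delta$, and $\ln Y=o(\delta)$ by eq.~(\ref{hyp}). For every
$\epsilon>0$ we have shown that
\begin{align*}
\limsup\Prob\big(\ln\R_j\le n_*+(z_j-\epsilon)\delta\ \text{ for all }j\big)
&\le e^{-V(z)},\\
\liminf\Prob\big(\ln\R_j\le n_*+(z_j+\epsilon)\delta\ \text{ for all }j\big)
&\ge e^{-V(z)} .
\end{align*}
Since $V$ is continuous, this proves eq.~(\ref{main}).

\medskip
Let us compare the result for a single measurement with earlier work. Since
$\Lambda_{\{j\}}=z_j-\tau_j/2$, each $Z_j-\tau_j/2$ has the standard Gumbel
law. Two points should be noted.

a) The shape and the width $\delta$ are those predicted in \cite{RR} without
the quantum term, and $\delta/n_*\sim1/(2\ln\ell)$ confirms eq.~(3B) of
\cite{LB}. The centre, however, is $n_*\sim n_0\sqrt{\ln\ell}$, whereas
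eq.~(3A) of \cite{LB} gives $n_0\sqrt{2\ln\ell}$ to leading order for the same
$n_0$. The local optimisation estimate is thus not asymptotically exact. To the
leading term of \cite{RR}, eq.~(\ref{centre}) adds $n_0$, which is $2Y$ widths.
This shift comes from the factor $e^{2y}$ in eq.~(\ref{dens}). It has the form
$e^{2By}$ anticipated by Ruzin \cite{Ruzin}, with $B=1$. For the hops on the
optimal path, he estimated $B\approx0.5$, and the fit of \cite{RF} gave
$0.92\pm0.02$.

b) The quantum term leaves the width unchanged throughout the regime
(\ref{hyp}). If $w_q^2\ln Y\ll n_0\delta$, it leaves the centre unchanged as
well. For $\omega=1/2$ and $w_q\propto(n_0Y)^{1/2}$, this covers the range
$Y^2\ln Y\ll n_0\ll Y^3$, in which $w_q\gg\delta$. The reason is visible in
eq.~(\ref{comp}). The links across a break are spread evenly in $q$, so
symmetric noise opens as many of them as it closes.

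\medskip
We turn to the fluctuations of {\it one sample} between two settings. Let $D$
and $X$ be $Z_2-Z_1$ and $X_2-X_1$, each minus its mean $(\tau_2-\tau_1)/2$.
They are the changes of the wire and of a single link, in units of $\delta$.
Subtract $\tau_j/2$ from each $Z_j$, and put $\psi(z)=\E(X-z)^+$. By
eq.~(\ref{main}), $\max(Z_1,Z_2-z)$ is a standard Gumbel variable shifted by
$\ln[1+e^{-z}(1-e^{-\psi(z)})]$. It also equals $Z_1+(D-z)^+$. Taking means,
\begin{equation}\label{trunc}
\E(D-z)^+=\ln\big[1+e^{-z}(1-e^{-\psi(z)})\big],\qquad
\E|D|=2\ln\big(2-e^{-\E|X|/2}\big).
\end{equation}
The first formula determines the whole law of $D$. If $X=\epsilon X'$ and
$\epsilon\to0$, it shows that $D/\epsilon$ tends in law to $X'$: the wire
follows its weakest link. If $\E|X|\to\infty$, then $Z_1$ and $Z_2$ become
independent, and $\E|D|$ saturates at $2\ln2$. In both cases the limit
(\ref{hyp}) is taken first.

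{\it i) Temperature.} Here $X=(\theta-\frac12)\tau$ with $\tau=\tau_2-\tau_1$,
so that $\E|D|=2\ln(2-e^{-|\tau|/8})$. Memory is lost over a relative change of
temperature of order $1/\ln\ell$, as estimated in \cite{LB}. As $\tau\to0$, the
uncentred ratio $(Z_2-Z_1)/\tau$ tends in law to $\theta$. The local activation
energy of the wire is therefore {\it uniformly distributed} between $0$ and
$kT\ln\R$. The plateaus and fully activated segments sketched in \cite{LB} are
only the two ends of this range.

{\it ii) Gate voltage.} If the Fermi level moves by $v\delta\,kT$ and the
interference term stays fixed, then $X=\pm v$ and
$\E|D|=2\ln(2-e^{-|v|/2})$. The slope of $\ln\R$ against the Fermi level is
$\pm1/kT$, as in the geometrical picture of \cite{Lee,RR}. The flat pieces due
to hops across the Fermi level have vanishing weight. If the gate also changes
the interference term, eq.~(\ref{trunc}) holds with
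$X=-\sigma v+(1-\theta)^\omega\zeta_2$.

{\it iii) Magnetic field.} Suppose that a change of field alters the
log-resistance of a hop of length $Y$ by a centred Gaussian of standard
deviation $w'_q$. Then $X=(1-\theta)^\omega\zeta_2$, and
\begin{equation}\label{field}
\E|D|=2\ln\Big[2-\exp\Big(-\frac{w'_q/\delta}{(1+\omega)\sqrt{2\pi}}\Big)\Big].
\end{equation}
If one hop has a correlation field $B_c$, so that $w_q'\simeq w_q\,\Delta B/B_c$
for small $\Delta B$, and if $w_q\gg\delta$, the wire loses its memory at
$\Delta B\sim B_c\,\delta/w_q\ll B_c$. In the truncated regime the strength of
the interference therefore sets the field scale of the fluctuations, while
geometry sets their amplitude.

To conclude, eq.~(\ref{main}) gives the joint limit law of the geometrical and
quantum fluctuations of a hopping wire. It is a max-stable law, with the
alternating structure also found in the negative logistic laws of extreme value
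theory \cite{Joe}. Its scope has three limits. Independent Gaussian
interference terms are a hypothesis of the model, which we have not derived
from a Hamiltonian. The crossover to self-averaging, $n_0\sim Y$, is not
covered. Finally, the result is asymptotic, and corrections may be sizeable at
the values $n_0=2$ to $5$ of the wires in \cite{LB,LMS}. Within this scope,
eq.~(\ref{trunc}) predicts the truncation from the single link law and the
measurable width $\delta$, with no further parameter.

\begin{thebibliography}{99}
\bibitem{IBM} A. B. Fowler, A. Hartstein, R. A. Webb, Phys. Rev. Lett. 48, 196
(1982).
\bibitem{LMS} F. Ladieu, D. Mailly, M. Sanquer, arXiv:cond-mat/9304029.
\bibitem{Hughes} R. J. F. Hughes, A. K. Savchenko, J. E. F. Frost, E. H.
Linfield, J. T. Nicholls, M. Pepper, E. Kogan, M. Kaveh,
arXiv:cond-mat/9603058.
\bibitem{Lee} P. A. Lee, Phys. Rev. Lett. 53, 2042 (1984); R. A. Serota, R. K.
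Kalia, P. A. Lee, Phys. Rev. B 33, 8441 (1986).
\bibitem{RR} M. E. Raikh, I. M. Ruzin, Sov. Phys. JETP 68, 642 (1989).
\bibitem{Ruzin} I. M. Ruzin, Phys. Rev. B 43, 11864 (1991); the estimate of $B$
is quoted from \cite{RF}.
\bibitem{RF} A. S. Rodin, M. M. Fogler, Phys. Rev. B 80, 155435 (2009),
arXiv:0909.0320.
\bibitem{LB} F. Ladieu, J.-P. Bouchaud, `Conductance statistics in small
GaAs:Si wires at low temperatures. I', J. Phys. I France 3, 2311 (1993).
\bibitem{CF} P. Caputo, A. Faggionato, Ann. Appl. Probab. 19, 1459 (2009),
arXiv:math/0701253.
\bibitem{CFJ} D. A. Croydon, R. Fukushima, S. Junk, arXiv:2010.01779 and
arXiv:2208.12102.
\bibitem{AHL} V. Ambegaokar, B. I. Halperin, J. S. Langer, Phys. Rev. B 4, 2612
(1971).
\bibitem{LPP} R. Lyons, R. Pemantle, Y. Peres, Ann. Probab. 23, 1125 (1995).
\bibitem{LP} G. Last, M. Penrose, `Lectures on the Poisson Process', Cambridge
University Press (2017), chapter 4.
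\bibitem{AGG} R. Arratia, L. Goldstein, L. Gordon, Ann. Probab. 17, 9 (1989),
Theorem 1.
\bibitem{Joe} H. Joe, Statist. Probab. Lett. 9, 75 (1990).
\end{thebibliography}
\end{document}
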